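\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\I}{\mathbf 1}
\newcommand{\md}{\mathrm d}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\BV}{\mathbb Var}
\DeclareMathOperator{\BC}{\mathbb Cov}

\title{Invariant transports of stationary random measures:\\
optimal mixing and tail conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
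\noindent
We determine how much mixing an invariant transport of a stationary random
measure on $\R^d$ needs in order to preserve the asymptotic variance. Let $a$
bound the two-point strong mixing coefficients of the displacements, and let $b$
bound their tail. For every source with a finite asymptotic variance, all such
transports preserve this variance if and only if $t^{d-1}\min\{a(t),b(t)\}$ is
integrable and, for $d\ge3$, a second explicit condition holds. We also compute,
up to constants, the largest variance that they can create in a convex window or
for a smooth test function. This gives the sharp condition for class~I
hyperuniformity to persist. Sufficiency is deduced from a general theorem for
transports that may depend on the source. It weakens the total variation
condition of Klatt, Last, Lotz and Yogeshwaran and assumes no moments of the
displacements.
\end{abstract}

\tableofcontents

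\section{Introduction}\label{s:intro}

Consider a stationary random measure $\Phi$ on $\R^d$ with intensity $\gamma>0$
and $\BE\Phi(B_1)^2<\infty$. Here $B_r$ is the centred ball of radius $r$, and
we write $\lambda_d$ for Lebesgue measure. The limit
\[
\sigma^2_\Phi:=\lim_{r\to\infty}\lambda_d(B_r)^{-1}\BV[\Phi(B_r)],
\]
when it exists, is the \emph{asymptotic variance}, and $\Phi$ is
\emph{hyperuniform} if it vanishes; see \cite{TS03,T18}. An invariant
probability kernel $K$ redistributes the mass of the \emph{source} $\Phi$ and
produces a \emph{destination} $K\Phi$. We ask when the two have the same
asymptotic variance.

Two kinds of sufficient conditions are known. The first kind restricts the
dependence between displacements and goes back to the independently perturbed
lattices of \cite{GS75}. Klatt, Last, Lotz and Yogeshwaran
\cite[Theorems 3.1 and 3.5]{KLLY} treat general sources and transports. They
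require a two-point total variation ($\beta$-mixing) coefficient to be
integrable, need no moments, and expect that this condition is not optimal.
Flimmel \cite{F25} treats perturbed lattices with $\BE|Z(0)|^q<\infty$ for some
$q\ge d$, where $Z$ is the displacement field. There the strong mixing
coefficients raised to the power $1-1/q$ have to be summable.

The second kind restricts the transport distance. Dereudre, Flimmel, Huesmann
and Lebl\'e \cite{DFHL} proved that for $d\le2$ a finite $d$-th moment keeps a
lattice hyperuniform, and that this is sharp. For $d\ge3$ they showed that even
bounded displacements can destroy hyperuniformity. The work closest to ours is
that of Lotz and Klatt \cite{LK}. Under a moment condition of order $d$ (or
higher, for finer decay rates) they obtain a Taylor expansion of a general
transport. It extends the result for $d\le2$ to general sources. It also yields
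mixing conditions for displacement fields that are weaker than those of
\cite{F25}, and essentially sharp conditions for Gaussian fields.

Our first aim is a criterion that combines both mechanisms. Our second aim is to
show that it cannot be improved.

The general result is Theorem~\ref{t:main}. Its coefficient is smaller than that
of \cite[Theorem 3.5]{KLLY} in two respects. It is tested only against products
of functions, which corresponds to strong mixing instead of $\beta$-mixing.
Moreover, two points at distance $|y|$ are charged only for displacements of
length at least $|y|/4$. Integrability of this coefficient is enough for
$d\le2$. For $d\ge3$ we add an averaged condition on the shorter displacements.
The main tool is Grothendieck's inequality. It also gives a Taylor expansion
like that of \cite{LK} without moment assumptions (Theorem~\ref{t:taylor}), and
an improvement of the comparison of two kernels in \cite[Theorem 3.1]{KLLY}
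(Theorem~\ref{t:uncentred}).

To illustrate the results, move each $x$ to $x+Z(x)$, where $Z$ is a stationary
field independent of $\Phi$. Let $a,b\colon[0,\infty)\to[0,1]$ be non-increasing
and equal to $1$ on $[0,1]$. We call such functions \emph{rate functions}. Let
$\cZ(a,b)$ be the class of fields with
\begin{equation}\label{e:class}
\begin{gathered}
\big|\BP(Z(0)\in A,Z(y)\in A')-\BP(Z(0)\in A)\BP(Z(y)\in A')\big|\le a(|y|),\\
\BP(|Z(0)|\ge t)\le b(t)
\end{gathered}
\end{equation}
for all Borel sets $A,A'$, all $y\in\R^d$ and all $t\ge0$. Take \emph{any}
source with $\sigma_\Phi^2<\infty$. By Theorem~\ref{t:iff}, every
$Z\in\cZ(a,b)$ preserves the asymptotic variance \emph{if and only if}
\begin{equation}\label{e:I}
\int_0^\infty t^{d-1}\min\{a(t),b(t)\}\,\md t<\infty
\end{equation}
and, in case $d\ge3$,
\begin{equation}\label{e:II}
\varepsilon(r):=r^{d-2}\int_0^r t\min\{a(r),b(t)\}\,\md t\longrightarrow0,
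\qquad r\to\infty.
\end{equation}
The same criterion governs transports that depend on the source, once mixing and
tails are measured under two-point Palm probabilities. It remains necessary if
strong mixing is replaced by $\beta$-mixing.

For $b\equiv1$ the criterion is the integrability of the strong mixing rate. For
$a\equiv1$ it is the $d$-th moment condition if $d\le2$, and it fails if
$d\ge3$. It can also hold when neither $t^{d-1}a(t)$ nor $t^{d-1}b(t)$ is
integrable (Example~\ref{x:inter}).

We also identify the worst case quantitatively. Let $N$ and $Q$ be the
generalized inverses of $a$ and $b$. Theorem~\ref{t:sharp} shows that the
largest variance that a field in $\cZ(a,b)$ can add in $B_r$ is, up to constant
factors,
\[
r^{d-1}\int_0^1(Q\wedge r)\,(N\wedge Q)\,\big(N\wedge(Q\vee r)\big)^{d-1}\,\md w .
\]
In particular, surface order variance (class~I hyperuniformity) persists for all
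these fields if and only if $\int_0^1Q\,(N\wedge Q)\,N^{d-1}\,\md w<\infty$.
Combining mixing rates with quantile functions in this way is an idea from the
limit theory of mixing sequences \cite{Rio,DMR}.

In parts of the range, sufficiency is covered by the papers cited above, and the
case $a\equiv1$ for the lattice is due to \cite{DFHL}. To our knowledge, the
criterion for general $(a,b)$, its necessity and the two-sided variance bounds
are new. Optimality always refers to classes defined by monotone rates. We do
not claim that Theorem~\ref{t:uncentred} is optimal, nor that our hypotheses are
weaker than those of \cite{LK} for every source-dependent transport.

Section~\ref{s:prelim} fixes the setting and collects tools.
Section~\ref{s:general} contains the general theorems, and
Section~\ref{s:rates} specializes them to given rate functions.
Section~\ref{s:indep} constructs the extremal displacement fields and proves
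optimality. Examples follow in Section~\ref{s:examples}.

\section{Preliminaries}\label{s:prelim}

This section recalls the framework of \cite[Section 2 and Appendix A]{KLLY} and
records three lemmas. Positive constants $c,C$ may change from line to line.
They may depend on $d$, on $\Phi$, on the test function and on constants in the
hypotheses, but not on the scales $r$ and $R$.

\subsection{Stationary random measures and transport kernels}

We work on a Borel probability space $(\Omega,\mathcal A,\BP)$ with a measurable
flow $(\theta_x)_{x\in\R^d}$ that preserves $\BP$. Throughout, $\Phi$ is a
locally square-integrable random measure with intensity $\gamma>0$ which is
\emph{invariant}, that is, $\Phi(\omega,\cdot+x)=\Phi(\theta_x\omega,\cdot)$.
Its reduced second moment measure $\alpha$ and its Palm expectations $\BE_0$ and
$\BE_{0,y}$ satisfy
\begin{align}
\BE\int F(x,\theta_x)\,\Phi(\md x)&=\gamma\int\BE_0F(x,\theta_0)\,\md x,
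\label{e:C1}\\
\BE\iint F(x,x'-x,\theta_x)\,\Phi(\md x')\,\Phi(\md x)
&=\iint\BE_{0,y}F(x,y,\theta_0)\,\alpha(\md y)\,\md x\label{e:C2}
\end{align}
for non-negative or integrable $F$. Let $B(z,r):=z+B_r$. The Cauchy--Schwarz
inequality gives $\sup_z\alpha(B(z,1))<\infty$, and averaging over $z$ yields
\begin{equation}\label{e:tb}
\alpha(E)\le C\lambda_d(E+B_1),\qquad E\subset\R^d\text{ Borel}.
\end{equation}

A probability kernel $K$ from $\Omega\times\R^d$ to $\R^d$ is \emph{invariant}
if the displacement laws $K_x^*:=K(x,\cdot+x)$ satisfy
$K_x^*=K_0^*\circ\theta_x$. The destination
$K\Phi:=\int K(x,\cdot)\,\Phi(\md x)$ is then invariant with intensity $\gamma$.

A \emph{window} is a convex set $W\subset B_1$ with $0$ in its interior. The
inclusion in $B_1$ only fixes the scale. A \emph{bump} is a smooth function $f$
with support in $B_1$, $0\le f\le1$ and $f(0)>0$. A \emph{test function} is a
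bump or the indicator of a window. We put $f_r:=f(\cdot/r)$. Two random measures
have the \emph{same asymptotic variance} with respect to $W$ if their variances
in $rW$, divided by $\lambda_d(rW)$, have the same lower limit and the same
upper limit in $[0,\infty]$.

Given $W$ and $r$, let $\rho(x)$ be the distance from $x$ to the boundary of
$rW$. Then
\begin{equation}\label{e:tube}
\lambda_d(\{\rho\le s\}\cap B(x,n))\le C(s\wedge n)\,n^{d-1},
\qquad s,n>0,\ x\in\R^d.
\end{equation}
This follows from the coarea formula. Indeed, almost every level set of $\rho$
consists of at most two boundaries of convex bodies. The part of such a boundary
inside a ball has at most the surface area of the ball.

\subsection{Spectral measures}

Let $\Xi$ be an invariant signed random measure whose total variation measure is
locally square-integrable. There is a measure $S_\Xi$ with
$\sup_kS_\Xi(B(k,1))<\infty$ such that
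\[
\BE\,\Xi(g)^2=(2\pi)^{-d}\int|\hat g|^2\,\md S_\Xi
\]
for all bounded real $g$ with bounded support; see \cite[Section 4]{BF}. As in
\cite{BH}, a window $W$ is \emph{Fourier smooth} if
$|\widehat{\I_W}(k)|^2\le C(1+|k|)^{-d-\vartheta}$ for some $\vartheta>0$. Balls
have this property. Part (i) of the next lemma is essentially
\cite[Theorem 3.6]{BH}.

\begin{lemma}\label{l:spec}
{\rm(i)} If $\BE\,\Xi(f_r)^2=o(r^d)$ for some bump $f$, then
$\BE\,\Xi(rW)^2=o(r^d)$ for every Fourier smooth window $W$.

{\rm(ii)} If $\varphi\in C_c^\infty(\R^d)$ and $\int\varphi=0$, then
$\BE\,\Xi(\varphi_r)^2=o(r^{2d})$.
\end{lemma}

\begin{proof}
(i) Since $\hat f(0)>0$, we have
$r^{2d}S_\Xi(B_{c/r})\le C\,\BE\,\Xi(f_r)^2$. Hence $s^{-d}S_\Xi(B_s)$ tends to
$0$ as $s\to0$, and it is bounded on $(0,\infty)$. By dominated convergence,
\[
r^{-d}\,\BE\,\Xi(rW)^2\le
C\int_0^\infty r^dS_\Xi(B_{s/r})\,(1+s)^{-d-\vartheta-1}\,\md s\longrightarrow0.
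\]
(ii) For $r\ge1$ we have $|\hat\varphi(rk)|^2\le C(1+|k|)^{-d-1}$. The left side
tends to $0$ for every $k$, including $k=0$. Apply dominated convergence.
\end{proof}

\begin{lemma}[{\cite[Lemmas 3.8 and 3.9]{KLLY}}]\label{l:det}
Let $L_x^*\equiv\BQ$ for a deterministic probability measure $\BQ$. Then
$\BV[L\Phi(f_r)]\le\BV[\Phi(f_r)]$ for every test function $f$. Moreover,
$L\Phi$ and $\Phi$ have the same asymptotic variance with respect to every
Fourier smooth window.
\end{lemma}

\begin{proof}
We have $L\Phi(g)=\int\Phi(g(\cdot+u))\,\BQ(\md u)$. Hence $L\Phi$ is locally
square-integrable, and the spectral measure of $L\Phi-\gamma\lambda_d$ is
$|\hat\BQ|^2$ times that of $\Phi-\gamma\lambda_d$. This gives the inequality.
Given $\delta>0$, we have $|\hat\BQ|^2\ge1-\delta$ on a ball around $0$. The
frequencies outside this ball contribute $O(r^{d-\vartheta})$ to
$\BV[\Phi(rW)]$. Thus $\BV[L\Phi(rW)]\ge(1-\delta)\BV[\Phi(rW)]-o(r^d)$.
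\end{proof}

\subsection{Grothendieck's inequality}

Let $(m_{ij})$ be a finite real matrix, and let $\xi_i,\xi_j'$ lie in the unit
ball of a real Hilbert space. Grothendieck's inequality (see \cite{Pisier})
states that
\[
\Big|\sum_{i,j}m_{ij}\langle\xi_i,\xi_j'\rangle\Big|
\le2\max_{e_i,e_j'\in\{-1,1\}}\Big|\sum_{i,j}m_{ij}e_ie_j'\Big| .
\]
For a finite signed measure $M$ on $\R^d\times\R^d$ we put
$\|M\|_\vee:=\sup|M(g\otimes g')|$, the supremum being over measurable $g,g'$
with values in $[-1,1]$.

\begin{lemma}\label{l:groth}
Let $h,h'$ be bounded measurable functions on $\R^d\times\R^d$ whose sections
$h(\cdot,u)$ and $h'(\cdot,u)$ all have $L^2(\lambda_d)$-norm at most $H$. Then
\[
\int\big|M\big(h(x,\cdot)\otimes h'(x,\cdot)\big)\big|\,\md x\le2H^2\|M\|_\vee .
\]
\end{lemma}

\begin{proof}
Multiplying $h$ by a sign that depends only on $x$, we can remove the modulus.
By Fubini's theorem the integral then equals
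$\int\langle h(\cdot,u),h'(\cdot,v)\rangle_{L^2}\,M(\md(u,v))$. As $L^2$ is
separable, the maps $u\mapsto h(\cdot,u)$ and $v\mapsto h'(\cdot,v)$ are
pointwise limits of simple functions with norm at most $H$. For simple functions
the claim is the matrix inequality. Dominated convergence finishes the proof.
\end{proof}

\section{Equality of asymptotic variance}\label{s:general}

Here the transports may depend on the source in an arbitrary way. We first
compare two destinations and then a destination with its source. The last
subsection treats the coefficient of \cite[Theorem 3.1]{KLLY}.

\subsection{Comparing two destinations}

Let $K,L$ be invariant probability kernels, and put
\[
D:=K\Phi-L\Phi,\qquad \Delta_x:=K_x^*-L_x^*,\qquad
M_y:=\BE_{0,y}[\Delta_0\otimes\Delta_y].
\]
For $s,t\ge0$ define
\begin{equation}\label{e:kappa}
\kappa(y;s,t):=\sup\big\{|M_y(g\otimes g')|:\
|g(u)|\le\I\{|u|\ge s\},\ |g'(v)|\le\I\{|v|\ge t\}\big\},
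\end{equation}
and $\bar\kappa(y;s):=\kappa(y;s,0)+\kappa(y;0,s)$. The function $\kappa$ is
jointly measurable, since it suffices to truncate the members of a countable
family of continuous functions. It is at most $4$ and non-increasing in $s$ and
$t$. It tends to $0$ as $s\vee t\to\infty$, because $M_y$ is a finite signed
measure. Long and short displacements are measured by
\begin{align*}
\Lambda(R)&:=\int\bar\kappa\big(y;R\vee\tfrac{|y|}4\big)\,\alpha(\md y),\\
\Sigma(r)&:=\frac1{r^2}\int_{B_{4r}}\int_0^r\!\!\int_0^r
\kappa(y;s,t)\,\md s\,\md t\,\alpha(\md y).
\end{align*}

\begin{theorem}\label{t:main}
Let $L\Phi$ be locally square-integrable, and assume that
\begin{equation}\label{e:L}
\Lambda(0)=\int\bar\kappa\big(y;|y|/4\big)\,\alpha(\md y)<\infty .
\end{equation}
Then $K\Phi$ is locally square-integrable. If $d\ge3$, assume in addition that
\begin{equation}\label{e:S}
\lim_{r\to\infty}\Sigma(r)=0 .
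\end{equation}
Then $\BE D(rW)^2=o(r^d)$ for every Fourier smooth window $W$. In particular,
$K\Phi$ and $L\Phi$ have the same asymptotic variance with respect to $W$.
\end{theorem}

By dominated convergence, \eqref{e:L} implies $\Lambda(R)\to0$ as $R\to\infty$.
For the same reason,
\begin{equation}\label{e:summable}
\int\kappa(y;0,0)\,\alpha(\md y)<\infty
\quad\Longrightarrow\quad\eqref{e:L}\text{ and }\eqref{e:S}.
\end{equation}
The next result identifies what remains of $D$ under \eqref{e:L} alone. An
expansion of this form was proved in \cite{LK} under a moment condition; see
\cite{G04} for related computations in physics.

\begin{theorem}\label{t:taylor}
Assume \eqref{e:L}, and let $f$ be a bump. Then, in $L^2(\BP)$ as $r\to\infty$,
\begin{equation}\label{e:taylor}
D(f_r)=\sum_{1\le|\nu|<d/2}\frac1{\nu!}\int\partial^\nu f_r(x)
\int_{\{|u|<r\}}u^\nu\,\Delta_x(\md u)\,\Phi(\md x)+o(r^{d/2}),
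\end{equation}
where $\nu$ ranges over multi-indices. For $d\le2$ the sum is empty.
\end{theorem}

Both proofs rest on second moment bounds for
\[
X(h):=\iint h(x,u)\,\Delta_x(\md u)\,\Phi(\md x),
\]
where $h$ is bounded and measurable with
$\sup_u\int|h(x,u)|\,\md x<\infty$. By \eqref{e:C1} the integral converges
absolutely almost surely. By invariance, translating $h$ in its first argument
does not change the law of $X(h)$.

\begin{lemma}\label{l:key}
For $h$ as above,
\begin{equation}\label{e:second}
\BE X(h)^2\le\iint\big|M_y\big(h(x,\cdot)\otimes h(x+y,\cdot)\big)\big|
\,\md x\,\alpha(\md y).
\end{equation}
Moreover, the following statements hold.

{\rm(i)} If $h(x,u)=0$ unless $|u|\ge R$ and $|x|\le2|u|$, then
\[
\BE X(h)^2\le2\Lambda(R)\,\sup_u\int h(x,u)^2\,\md x .
\]

{\rm(ii)} If $|h(x,u)|\le C\,\I\{|x|\le2r,\,|u|<r\}\,|u|/r$, then
$\BE X(h)^2\le Cr^d\Sigma(r)$.
\end{lemma}

\begin{proof}
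Let $X_n$ be defined like $X(h)$, but with $x$ restricted to $B_n$. It is
square-integrable, and \eqref{e:C2} gives
\[
\BE X_n^2=\iint\I\{x,x+y\in B_n\}\,
M_y\big(h(x,\cdot)\otimes h(x+y,\cdot)\big)\,\md x\,\alpha(\md y).
\]
Since $X_n\to X(h)$ almost surely, Fatou's lemma yields \eqref{e:second}.

(i) If $h(x,u)h(x+y,v)\ne0$, then $|y|\le2|u|+2|v|$. Hence
$|u|\vee|v|\ge s:=R\vee|y|/4$. We may therefore replace $M_y$ in
\eqref{e:second} by the sum of its restrictions to $\{|u|\ge s\}$ and to
$\{|u|<s,\,|v|\ge s\}$. Their $\|\cdot\|_\vee$-norms are at most $\kappa(y;s,0)$
and $\kappa(y;0,s)$. Apply Lemma~\ref{l:groth} to each and integrate over $y$.

(ii) Write $h(x,u)=r^{-1}\int_0^r\tilde h(x,u)\I\{|u|\ge s\}\,\md s$, where
$\tilde h:=rh/|u|$ (with $0/0:=0$) is bounded by $C$. Then the integrand in
\eqref{e:second} is at most $Cr^{-2}\int_0^r\int_0^r\kappa(y;s,t)\,\md s\,\md t$.
It vanishes unless $|x|\le2r$ and $|y|\le4r$.
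\end{proof}

Let $f$ be a test function. As $\Delta_x$ has total mass zero,
$D(f_r)=X(h_r^+)+X(h_r^-)$, where
\[
h_r^+(x,u):=\I\{|u|\ge r\}\big(f_r(x+u)-f_r(x)\big),\quad
h_r^-(x,u):=\I\{|u|<r\}\big(f_r(x+u)-f_r(x)\big).
\]
If $h_r^+(x,u)\ne0$, then $|x|\le r+|u|\le2|u|$. So Lemma~\ref{l:key}(i) gives
\begin{equation}\label{e:far}
\BE X(h_r^+)^2\le Cr^d\Lambda(r).
\end{equation}
If $f$ is a bump, then Lemma~\ref{l:key}(ii) applies to $h_r^-$, and hence
\begin{equation}\label{e:bump}
\BE D(f_r)^2\le Cr^d\big(\Lambda(r)+\Sigma(r)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:taylor}]
By \eqref{e:far}, $X(h_r^+)=o(r^{d/2})$. Put $m:=\lceil d/2\rceil$ and
\[
g(x,u):=h_r^-(x,u)-\I\{|u|<r\}\sum_{1\le|\nu|<m}\partial^\nu f_r(x)\,u^\nu/\nu! .
\]
We have to show that $X(g)=o(r^{d/2})$. By Taylor's theorem,
\[
|g(x,u)|\le C\,\I\{|x|\le2r,\,|u|<r\}\,(|u|/r)^m .
\]
Fix $R\ge1$, let $r>R$, and write $g=g^++g^-$ according to whether $|u|\ge R$ or
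$|u|<R$.

We cut $g^+$ into pieces to which Lemma~\ref{l:key}(i) applies. For $z\in\R^d$
let
\[
g_z(x,u):=g^+(x+z,u)\,\frac{\I\{|x|\le|u|\}}{\lambda_d(B_{|u|})},
\qquad\text{so that}\qquad
g^+(x,u)=\int_{B_{3r}}g_z(x-z,u)\,\md z .
\]
Since $2m\ge d$, we have for $R\le|u|<r$ that
\[
\int g_z(x,u)^2\,\md x\le C(|u|/r)^{2m}|u|^{-d}\le Cr^{-d}.
\]
Minkowski's inequality, invariance and Lemma~\ref{l:key}(i) now give
\[
\|X(g^+)\|_2\le\int_{B_{3r}}\|X(g_z)\|_2\,\md z\le Cr^{d/2}\Lambda(R)^{1/2}.
\]

For $g^-$ we take one more Taylor term. Define the invariant signed random
measures $J_\nu(\md x):=\big(\int_{\{|u|<R\}}u^\nu\Delta_x(\md u)\big)\Phi(\md x)$
for $|\nu|=m$. They satisfy $|J_\nu|\le2R^m\Phi$, and
\[
\Big|X(g^-)-r^{-m}\sum_{|\nu|=m}\frac1{\nu!}J_\nu\big((\partial^\nu f)_r\big)\Big|
\le C(R/r)^{m+1}\,\Phi(B_{2r}).
\]
We have $\|\Phi(B_{2r})\|_2\le Cr^d$ and $\int\partial^\nu f=0$. So
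Lemma~\ref{l:spec}(ii) yields $\|X(g^-)\|_2=o(r^{d-m})$ for fixed $R$. As
$d-m\le d/2$, we conclude that
$\limsup_{r\to\infty}r^{-d/2}\|X(g)\|_2\le C\Lambda(R)^{1/2}$. Now let
$R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $f$ be a bump. Since $\Sigma(r)$ is always finite, \eqref{e:bump} shows that
$K\Phi$ is locally square-integrable. We have $\BE D(f_r)^2=o(r^d)$, by
Theorem~\ref{t:taylor} if $d\le2$ and by \eqref{e:bump} if $d\ge3$.
Lemma~\ref{l:spec}(i) transfers this to $W$. Finally, the standard deviations of
$K\Phi(rW)$ and $L\Phi(rW)$ differ by at most $\|D(rW)\|_2$.
\end{proof}

\subsection{Comparing source and destination}

Following \cite{KLLY}, we now take a deterministic $L$. Theorem~\ref{t:main} and
Lemma~\ref{l:det} give the following result.

\begin{corollary}\label{c:source}
Let $L_x^*\equiv\BQ$ be deterministic. Assume \eqref{e:L} and, if $d\ge3$, also
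\eqref{e:S}. Then $K\Phi$ and $\Phi$ have the same asymptotic variance with
respect to every Fourier smooth window.
\end{corollary}

\begin{remark}\label{r:compare}
We call the kernel with $\BQ=\BE_0K_0^*$ the \emph{mean kernel} of $K$. The
hypothesis of \cite[Theorem 3.5]{KLLY} is that the total variation norm of
$P_y:=\BE_{0,y}[K_0^*\otimes K_y^*]-\BQ\otimes\BQ$ is $\alpha$-integrable. Since
\[
M_y(g\otimes g')=P_y\big((g-\BQ(g))\otimes(g'-\BQ(g'))\big),
\]
we have $\kappa(y;0,0)\le4\|P_y\|_\vee$. By \eqref{e:summable}, that hypothesis
implies ours.
\end{remark}

The choice $\BQ=\delta_0$ leads to a condition that involves no mixing. It asks
that the source have finite expected mass within the transport distance. For a
lattice this is the moment condition of \cite{DFHL}; compare also \cite{LK}.

\begin{corollary}\label{c:low}
Let $d\le2$ and $\BE_0\int\Phi(B_{4|u|})\,K_0^*(\md u)<\infty$. Then $K\Phi$ and
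$\Phi$ have the same asymptotic variance with respect to every Fourier smooth
window.
\end{corollary}

\begin{proof}
With $\BQ=\delta_0$ and $s>0$ we have
$\bar\kappa(y;s)\le2\,\BE_{0,y}(K_0^*+K_y^*)(\{|u|\ge s\})$. Put $s=|y|/4$ and
integrate with respect to $\alpha$. By \eqref{e:C1} and \eqref{e:C2}, in which
the two points can be exchanged, both terms have the integral
$\gamma\,\BE_0\int\Phi(B_{4|u|})K_0^*(\md u)$. The point $y=0$ contributes at
most $8\alpha(\{0\})$ to $\Lambda(0)$. Hence \eqref{e:L} holds.
\end{proof}

\subsection{The uncentred coefficient}

In \cite[Theorem 3.1]{KLLY} two random kernels are compared through
\[
M_y':=\BE_{0,y}[K_0^*\otimes K_y^*-L_0^*\otimes L_y^*],
\]
whose total variation norm is assumed to be $\alpha$-integrable. Define
$\kappa'$, $\bar\kappa'$ and $\Lambda'$ as before, with $M_y'$ in place of
$M_y$. By dominated convergence, the hypotheses of the next theorem hold as soon
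as $\|M_y'\|_\vee$ is $\alpha$-integrable.

\begin{theorem}\label{t:uncentred}
Let $L\Phi$ be locally square-integrable. Assume that $\Lambda'(0)<\infty$ and
\[
\Sigma'(r):=\frac1r\int_{B_{4r}}\int_0^r\bar\kappa'(y;s)\,\md s\,\alpha(\md y)
\longrightarrow0 .
\]
Then $\BV[K\Phi(rW)]-\BV[L\Phi(rW)]=o(r^d)$ for every window $W$.
\end{theorem}

\begin{proof}
Put $F:=\I_{rW}$ and $m_y(x):=M_y'(F(x+\cdot)\otimes F(x+y+\cdot))$. Restrict
$\Phi$ to $B_n$, apply \eqref{e:C2}, and let $n\to\infty$ by monotone
convergence. As the two means agree, the difference of the variances is bounded
in modulus by $\iint|m_y(x)|\,\md x\,\alpha(\md y)$.

Suppose first that $x,x+y\in B_{2r}$, so that $|y|\le4r$. Write
\begin{align*}
F(x+u)F(x+y+v)={}&\big(F(x+u)-F(x)\big)F(x+y+v)\\
&+F(x)\big(F(x+y+v)-F(x+y)\big)+F(x)F(x+y).
\end{align*}
Since $M_y'$ has total mass zero,
$|m_y(x)|\le\kappa'(y;\rho(x),0)+\kappa'(y;0,\rho(x+y))$. By \eqref{e:tube} and
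the layer cake formula,
$\int_{B_{2r}}\phi(\rho(x))\,\md x\le Cr^{d-1}\int_0^r\phi(s)\,\md s$ for every
non-increasing $\phi\ge0$. So these pairs $(x,y)$ contribute at most
$Cr^d\Sigma'(r)$.

Suppose next that $|x|>2r$ and $|x|\ge|x+y|$. Then $F(x+u)\ne0$ forces
$|u|\ge|x|/2\ge r\vee|y|/4$. By Lemma~\ref{l:groth}, the integral of $|m_y(x)|$
over these $x$ is at most $2\lambda_d(rW)\,\kappa'(y;r\vee|y|/4,0)$. The
remaining case is symmetric. Together these two cases contribute at most
$2\lambda_d(rW)\Lambda'(r)=o(r^d)$.
\end{proof}

\section{Transports with given mixing rate and tail}\label{s:rates}

We now fix rate functions $a,b$ and make the preceding bounds explicit. Let $L$
be the mean kernel of $K$. We say that $K$ is of \emph{type $(a,b)$} if, for
some constant $C$,
\begin{equation}\label{e:type}
\kappa(y;s,t)\le C\min\{a(|y|),b(s),b(t)\},\qquad
s,t\ge0,\ \alpha\text{-a.e.\ }y .
\end{equation}
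For example, this holds if $\|P_y\|_\vee\le a(|y|)$ in Remark~\ref{r:compare},
and if $\BE_0K_0^*$, $\BE_{0,y}K_0^*$ and $\BE_{0,y}K_y^*$ give mass at most
$b(t)$ to $\{|u|\ge t\}$.

For $w\in(0,1)$ let
\[
N(w):=\sup\{s:a(s)>w\},\qquad Q(w):=\sup\{t:b(t)>w\}.
\]
These functions are non-increasing with values in $[1,\infty]$. We have
$s<N(w)\Rightarrow w<a(s)\Rightarrow s\le N(w)$, and likewise for $Q$ and $b$.
Therefore \eqref{e:I} is equivalent to $\int_0^1(N\wedge Q)^d\,\md w<\infty$, and
\begin{equation}\label{e:eps}
\varepsilon(r)=\tfrac12r^{d-2}\int_0^{a(r)}(Q\wedge r)^2\,\md w .
\end{equation}
For a test function $f$ and $r\ge1$ define
$\Psi_f(r):=\int_0^1\psi_f(r,w)\,\md w$, where
\[
\psi_f(r,\cdot):=
\begin{cases}
\big(1\wedge\frac Qr\big)\,(N\wedge Q)\,\big(N\wedge(Q\vee r)\big)^{d-1}
&\text{if $f=\I_W$},\\[3pt]
\big(1\wedge\frac Qr\big)^2\,\big(N\wedge(Q\vee r)\big)^d
&\text{if $f$ is a bump}.
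\end{cases}
\]
In both cases $\psi_f=(N\wedge Q)^d$ on $\{Q\ge r\}$.

\begin{theorem}\label{t:upper}
If $K$ is of type $(a,b)$, then $\BE D(f_r)^2\le Cr^d\Psi_f(r)$ for every test
function $f$ and all $r\ge1$.
\end{theorem}

\begin{proof}
By \eqref{e:type},
\begin{equation}\label{e:layer}
\kappa(y;s,t)\le C\int_0^1\I\{|y|\le N(w),\ s\vee t\le Q(w)\}\,\md w .
\end{equation}
Together with \eqref{e:tb} this gives
\begin{equation}\label{e:LS}
\Lambda(R)\le C\int_0^1\I\{Q\ge R\}(N\wedge Q)^d\,\md w,\qquad
\Sigma(r)\le C\int_0^1\Big(1\wedge\frac Qr\Big)^2(N\wedge r)^d\,\md w .
\end{equation}
For a bump the claim now follows from \eqref{e:bump}.

For $f=\I_W$ it remains, by \eqref{e:far}, to treat $h_r^-$. Here
$|h_r^-(x,u)|\le\I\{\rho(x)\le|u|<r\}$. Put $q:=Q\wedge r\ge1$. By
\eqref{e:second} and \eqref{e:layer},
\[
\BE X(h_r^-)^2\le C\int_0^1\int\I\{\rho(x)\le q\}\,
\alpha\big(\{y:|y|\le N,\ \rho(x+y)\le q\}\big)\,\md x\,\md w .
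\]
By \eqref{e:tb}, the $\alpha$-measure above is at most
$C\lambda_d(\{\rho\le2q\}\cap B(x,2N))$. We apply \eqref{e:tube} to the ball
$B(x,2N)$ if $N\le r$, and to $B_{3r}\supset\{\rho\le2q\}$ otherwise. In both
cases we obtain the bound $C(q\wedge N)(N\wedge r)^{d-1}$. Also
$\lambda_d(\{\rho\le q\})\le Cqr^{d-1}$. The product of these two bounds is at
most $Cr^d\psi_f$.
\end{proof}

\begin{theorem}\label{t:suff}
Assume \eqref{e:I} and, if $d\ge3$, also \eqref{e:II}. If $K$ is of type
$(a,b)$, then $K\Phi$ and $\Phi$ have the same asymptotic variance with respect
to every Fourier smooth window.
\end{theorem}

\begin{proof}
By \eqref{e:LS} with $R=0$, condition \eqref{e:L} holds. So
Corollary~\ref{c:source} settles the case $d\le2$. Let $d\ge3$.

If $b(t)\not\to0$, then \eqref{e:I} gives $\int_0^1N^d\,\md w<\infty$. By
\eqref{e:layer} and \eqref{e:tb}, $\kappa(\cdot\,;0,0)$ is then
$\alpha$-integrable. Hence \eqref{e:summable} and Corollary~\ref{c:source}
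apply.

If $b(t)\to0$, then $Q<\infty$. Let $f=\I_W$. On $\{Q\ge N\wedge r\}$ we have
$\psi_f=(1\wedge Q/r)(N\wedge Q)^d$. On the complement,
\[
\psi_f=\frac{Q^2(N\wedge r)^{d-1}}r
=\frac Qr\,Q^d+\frac{d-1}r\int_0^r\I\{Q<s<N\}\,Q^2s^{d-2}\,\md s .
\]
Integrating over $w$ and using \eqref{e:eps}, we obtain
\[
\Psi_f(r)\le\int_0^1\Big(1\wedge\frac Qr\Big)(N\wedge Q)^d\,\md w
+\frac{2(d-1)}r\int_0^r\varepsilon(s)\,\md s\longrightarrow0 .
\]
Theorem~\ref{t:upper} gives $\BE D(rW)^2=o(r^d)$, and Lemma~\ref{l:det}
completes the proof.
\end{proof}

\section{Displacements independent of the source}\label{s:indep}

In this section we show that Theorems~\ref{t:upper} and \ref{t:suff} are optimal
for every source. A \emph{displacement field} is an $\R^d$-valued field
$Z(x)=Z(0)\circ\theta_x$ that is independent of $\Phi$. To carry it, $\Omega$
may be enlarged by a product factor. Its kernel is
$K(x,\cdot)=\delta_{x+Z(x)}$. We write $\Gamma_Z:=K\Phi$ and $D_Z:=K\Phi-L\Phi$,
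where $L$ is the mean kernel.

By independence and \eqref{e:C2},
$M_y(g\otimes g')=\BC[g(Z(0)),g'(Z(y))]$ for $\alpha$-almost all $y$. Hence each
$Z\in\cZ(a,b)$ is of type $(a,b)$, with constant $4$ in \eqref{e:type}. Since
$\BE[\Gamma_Z(f_r)\mid\Phi]=L\Phi(f_r)$, we also have
\begin{equation}\label{e:split}
\BV[\Gamma_Z(f_r)]=\BV[L\Phi(f_r)]+\BE D_Z(f_r)^2 .
\end{equation}
Thus $\BE D_Z(f_r)^2$ is the variance added by the randomness of the field.

\subsection{Optimality}

\begin{theorem}\label{t:iff}
Let $W$ be a Fourier smooth window such that
$\lambda_d(rW)^{-1}\BV[\Phi(rW)]$ has a finite limit. Let $a,b$ be rate
functions. The following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] Condition \eqref{e:I} holds and, if $d\ge3$, so does \eqref{e:II}.
\item[\rm(ii)] For every $K$ of type $(a,b)$, $K\Phi$ and $\Phi$ have the same
asymptotic variance with respect to $W$.
\item[\rm(iii)] For every $Z\in\cZ(a,b)$, $\Gamma_Z$ and $\Phi$ have the same
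asymptotic variance with respect to $W$.
\end{enumerate}
If \eqref{e:I} fails, then for some $Z\in\cZ(a,b)$ the destination $\Gamma_Z$ is
not even locally square-integrable.
\end{theorem}

\begin{theorem}\label{t:sharp}
Let $f$ be a test function, and let $a,b$ be rate functions. Then
\[
c\,r^d\Psi_f(r)\le\sup_{Z\in\cZ(a,b)}\BE D_Z(f_r)^2\le C\,r^d\Psi_f(r),
\qquad r\ge1,
\]
with constants depending only on $\Phi$ and $f$. Moreover, let $\phi$ be a
positive function. Then $\BE D_Z(f_r)^2=O(r^d\phi(r))$ for every $Z\in\cZ(a,b)$
if and only if $\Psi_f(r)=O(\phi(r))$.
\end{theorem}

\begin{corollary}\label{c:classI}
{\rm(i)} Let $W$ be a window with $\BV[\Phi(rW)]=O(r^{d-1})$. Then
$\BV[\Gamma_Z(rW)]=O(r^{d-1})$ for every $Z\in\cZ(a,b)$ if and only if
\[
\int_0^1Q\,(N\wedge Q)\,N^{d-1}\,\md w<\infty .
\]
{\rm(ii)} Let $f$ be a bump with $\BV[\Phi(f_r)]=O(r^{d-2})$. Then
$\BV[\Gamma_Z(f_r)]=O(r^{d-2})$ for every $Z\in\cZ(a,b)$ if and only if
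$\int_0^1Q^2N^d\,\md w<\infty$.
\end{corollary}

\begin{proof}
As $r\to\infty$, $r\Psi_{\I_W}(r)$ and $r^2\Psi_f(r)$ increase to the respective
integrals. Combine Theorem~\ref{t:sharp}, \eqref{e:split} and Lemma~\ref{l:det}.
\end{proof}

\begin{remark}\label{r:lattice}
For the stationary lattice $\Phi=\sum_{x\in\Z^d}\delta_{x+U}$, with $U$ uniform
on the unit cube, one usually prescribes the field only on $\Z^d$. This changes
nothing. A stationary field on $\Z^d$ that is independent of $U$ and satisfies
\eqref{e:class} defines a transport of type $(a,b)$, because $\alpha$ is the
counting measure on $\Z^d$. Conversely, for $Z\in\cZ(a,b)$ the field
$(Z(x+U))_{x\in\Z^d}$ is stationary, independent of $U$, and satisfies
\eqref{e:class}.
\end{remark}

\subsection{The extremal fields}

The counterexamples in \cite{DFHL} move large blocks of points coherently. We
use this idea with blocks placed by a Poisson process, which allows us to
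prescribe the mixing rate and the tail at the same time.

Fix a unit vector $e$. A \emph{pattern} is a pair $(\ell,v)$ consisting of a
radius $\ell\in(0,\infty)$ and a map $v$ on the open ball of radius $\ell$. The
map is either a \emph{shift} $v\equiv qe$ with $q\ge0$, or the \emph{collapse}
$v(z)=-z$. The pattern is \emph{admissible} for $w$ if $2\ell\le N(w)$ and
$|v|<Q(w)$ everywhere. For a test function $f$ put
\[
I_r(\ell,v):=\frac1{\lambda_d(B_\ell)}\int\Big(\int_{B_\ell}
\big(f_r(x+z+v(z))-f_r(x+z)\big)\,\md z\Big)^2\md x .
\]

\begin{lemma}\label{l:poisson}
Let $\pi$ be the law of a random triple $(w,\ell,v)$, where $w$ is uniform on
$(0,1)$ and $(\ell,v)$ is admissible for $w$. Then there is $Z\in\cZ(a,b)$ such
that, for all test functions and all $r>0$,
\begin{equation}\label{e:lower}
\BE D_Z(f_r)^2\ge c_d\,\gamma^2\int I_r(\ell,v)\,\md\pi ,
\end{equation}
with $c_d>0$ depending only on $d$. Moreover, let $A\subset\R^d$ have diameter
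at most $s$ and distance at least $s$ from $A'\subset\R^d$. Then the law of
$(Z|_A,Z|_{A'})$ differs from the product of its marginals by at most $a(s)$ in
total variation norm.
\end{lemma}

The second assertion shows that Theorems~\ref{t:iff} and \ref{t:sharp} remain
true when $\cZ(a,b)$ is defined through $\beta$-mixing, even between such sets.

\begin{proof}
Let $\zeta:=3^{-d}/4$. Take a Poisson process of points $(x,w,\ell,v)$,
independent of $\Phi$, with intensity measure
$\zeta\,\lambda_d(B_\ell)^{-1}\,\md x\,\pi(\md(w,\ell,v))$. Give its points
independent marks $\xi$ that are uniform on $\{0,1\}$. With each point we
associate the open ball with centre $x$ and radius $\ell$. The number of balls
covering a given location is Poisson with mean $\zeta$. Put
$Z(y):=\xi\,v(y-x)$ if $y$ is covered by exactly one ball, with data
$(x,v,\xi)$. Put $Z(y):=0$ otherwise.

If $|Z(0)|\ge t>0$, then $0$ is covered by a ball with $Q(w)>t$, and hence with
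$w<b(t)$. This has probability at most $\zeta b(t)$.

A ball that meets both $A$ and $A'$ has $s<2\ell\le N(w)$, and hence $w<a(s)$.
Its centre is within distance $3\ell$ of a fixed point of $A$. So the expected
number of such balls is at most $3^d\zeta a(s)=a(s)/4$. When computing
$Z|_{A'}$, replace the process of these balls by an independent copy. The
resulting pair has the product law. It differs from $(Z|_A,Z|_{A'})$ with
probability at most $a(s)/2$. This proves the second assertion and shows that
$Z\in\cZ(a,b)$.

Let $Y:=\int f_r(y+Z(y))\,\md y$, so that $\BE Y=\int f_r$. We have
$\BE[D_Z(f_r)\mid Z]=\gamma(Y-\BE Y)$, and Jensen's inequality gives
$\BE D_Z(f_r)^2\ge\gamma^2\BV[Y]$. Let $V_i$ be the part of the $i$-th ball that
is covered by no other ball. These sets do not depend on the marks. Given the
unmarked process, $Y$ is therefore a sum of independent non-negative terms, and
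\[
\BV[Y]\ge\frac14\,\BE\sum_i\Big(\int_{V_i}
\big(f_r(y+v_i(y-x_i))-f_r(y)\big)\,\md y\Big)^2 .
\]
By the Mecke equation \cite[Theorem 4.1]{LP}, the expected sum equals
\[
\zeta\iint\frac1{\lambda_d(B_\ell)}\,\BE\Big(\int_{B(x,\ell)}
\I\{y\text{ is uncovered}\}\big(f_r(y+v(y-x))-f_r(y)\big)\,\md y\Big)^2
\md x\,\md\pi .
\]
Each $y$ is uncovered with probability $\exp(-\zeta)$. Moving the expectation
inside the square proves \eqref{e:lower} with $c_d=\zeta\exp(-2\zeta)/4$.
\end{proof}

\begin{lemma}\label{l:patterns}
There are $C_0\ge1$ and $\delta\in(0,1/4]$, depending only on $f$, such that the
following statements hold.

{\rm(i)} The collapse with $2\ell\ge C_0r$ satisfies $I_r\ge c\,r^d\ell^d$.

{\rm(ii)} The shift with $0<\ell,q\le\delta r$ satisfies
$I_r\ge c\,r^{d-2}q^2\ell^d$. If $f=\I_W$, it also satisfies
$I_r\ge c\,r^{d-1}q\,(q\wedge\ell)\,\ell^{d-1}$.
\end{lemma}

\begin{proof}
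Let $G:=f_r*\I_{B_\ell}$.

(i) The inner integral in $I_r$ equals $\lambda_d(B_\ell)f_r-G$. By Young's
inequality its $L^2$-norm is at least
\[
\lambda_d(B_\ell)\,r^{d/2}\|f\|_2-\lambda_d(B_\ell)^{1/2}\,r^d\|f\|_1 .
\]
If $C_0$ is large, the second term is at most half of the first.

(ii) Choose $\delta$ such that $f\ge c$ on $B_{4\delta}$. The inner integral is
$H:=G(\cdot+qe)-G$. Consider the cylinder
\[
E:=\{x'+te:\ x'\perp e,\ |x'|\le\delta r,\ 0\le t<q\}.
\]
On $E$ we have $G\ge c\ell^d$. The sets $E+nqe$, $n\ge0$, are disjoint, and
$\sum_{n\ge0}H(x+nqe)=-G(x)$. Hence
$\|H\|_1\ge\int_EG\ge c\,\ell^dqr^{d-1}$. By the Cauchy--Schwarz inequality,
\[
I_r\ge c\,\ell^dq^2r^{2d-2}\big/\lambda_d(\{H\ne0\}).
\]
The set $\{H\ne0\}$ lies in $B_{2r}$, which gives the first bound. If $f=\I_W$,
it also lies in $\{\rho\le\ell+q\}$. By \eqref{e:tube} its volume is then at
most $C(\ell+q)r^{d-1}$, which gives the second bound.
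\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
The upper bounds follow from Theorem~\ref{t:upper}.

Suppose first that \eqref{e:I} fails. For each $w$ take the collapse with
$\ell=(N\wedge Q)/2$ if this number is finite, and with $\ell=1/w$ otherwise.
These patterns are admissible. As $N\wedge Q$ is non-increasing and
$\int_0^1(N\wedge Q)^d\,\md w=\infty$, we have
$\int_0^1\I\{2\ell\ge C_0r\}\ell^d\,\md w=\infty$ for every $r$.
Lemmas~\ref{l:poisson} and \ref{l:patterns}(i) give a field with
\begin{equation}\label{e:infinite}
\BE D_Z(f_r)^2=\infty\qquad\text{for all }r>0 .
\end{equation}
As also $\Psi_f\equiv\infty$, both assertions hold in this case.

Now assume \eqref{e:I}, so that $N\wedge Q<\infty$, and fix $r\ge1$. Where
$N\wedge Q\ge C_0r$, take the collapse with $\ell=(N\wedge Q)/2$. Elsewhere take
the shift with $\ell=\delta(N\wedge r)$ and $q=\delta(Q\wedge r)$. In the second
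case
\[
N\wedge(Q\vee r)\le C_0(N\wedge r),\qquad N\wedge Q\le C_0(N\wedge Q\wedge r).
\]
So Lemma~\ref{l:patterns} gives $I_r\ge c\,r^d\psi_f(r,w)$ in both cases. These
patterns are admissible, and Lemma~\ref{l:poisson}, applied to the resulting law
$\pi_r$, proves the lower bound.

Finally, if $\Psi_f\ne O(\phi)$, choose $r_n\to\infty$ with
$\Psi_f(r_n)\ge4^n\phi(r_n)$. Lemma~\ref{l:poisson} with
$\pi=\sum_{n\ge1}2^{-n}\pi_{r_n}$ gives a single field with
$\BE D_Z(f_{r_n})^2\ge c\,2^nr_n^d\phi(r_n)$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iff}]
Theorem~\ref{t:suff} shows that (i) implies (ii), and (ii) implies (iii).
Suppose that (i) fails, and let $f=\I_W$. If \eqref{e:I} fails, then
\eqref{e:infinite} and \eqref{e:split} refute (iii) and prove the last
assertion.

It remains to treat the case where $d\ge3$ and $\limsup\varepsilon(r)>0$. We may
assume that $a(r)\to0$. Otherwise replace $a(r)$ by $a(r)\wedge r^{-1/2}$. This
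shrinks the class $\cZ(a,b)$, and \eqref{e:II} still fails because
$\varepsilon(r)\ge r^{d-2}a(r)/2$ for $r\ge1$. By \eqref{e:eps} we can now
choose $\varepsilon_0>0$ and, inductively, $1\le r_1<r_2<\cdots\to\infty$ such
that
\[
r_n^{d-2}\int_{a(r_{n+1})}^{a(r_n)}(Q\wedge r_n)^2\,\md w\ge\varepsilon_0,
\qquad n\ge1 .
\]
For $a(r_{n+1})\le w<a(r_n)$ take the shift with $\ell=\delta r_n$ and
$q=\delta(Q\wedge r_n)$. It is admissible, since $N(w)\ge r_n$. For all other
$w$ take $\ell=1/2$ and $v\equiv0$. Lemmas~\ref{l:poisson} and
\ref{l:patterns}(ii) give a field with
$\BE D_Z(r_nW)^2\ge c\,\varepsilon_0r_n^d$ for all $n$. By \eqref{e:split} and
Lemma~\ref{l:det}, the upper limit of $\lambda_d(rW)^{-1}\BV[\Gamma_Z(rW)]$ is
strictly larger than the asymptotic variance of $\Phi$. So (iii) fails.
\end{proof}

\section{Examples}\label{s:examples}

The first example evaluates the criterion for power laws. The next two lie
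outside both the total variation condition and the moment conditions. The last
one explains why tails must be measured under two-point Palm probabilities.

\begin{example}[Power laws]
Let $a(s)=1\wedge s^{-\mu}$ and $b(t)=1\wedge t^{-p}$ with $\mu,p>0$. Then
$N(w)=w^{-1/\mu}$ and $Q(w)=w^{-1/p}$. Condition \eqref{e:I} says that
$p\vee\mu>d$, and for $d\le2$ this is the whole criterion. For $d\ge3$, the
asymptotic variance persists throughout $\cZ(a,b)$ if and only if
\[
\frac2{p\vee\mu}+\frac{d-2}\mu<1 .
\]
In every dimension, class~I hyperuniformity persists throughout $\cZ(a,b)$ if
and only if
\[
\frac1p+\frac1{p\vee\mu}+\frac{d-1}\mu<1 .
\]
For bounded displacements the corresponding conditions are $\mu>d-2$ and
$\mu>d-1$. By comparison, \cite{KLLY} requires $\mu>d$ for the $\beta$-mixing
rate.
\end{example}

\begin{example}[Interlacing rates]\label{x:inter}
Let $t_0:=2$ and $t_{n+1}:=t_n^{1+1/d}$. Put $a(t)=b(t)=1\wedge t^{-d-1}$ for
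$t<2$. On $[t_n,t_{n+1})$ let one of the two functions equal $t^{-d-1}$ and the
other the constant $t_n^{-d-1}$, exchanging their roles from one interval to the
next. Then neither $t^{d-1}a(t)$ nor $t^{d-1}b(t)$ is integrable, but
\eqref{e:I} holds.

Let $d\ge3$ and $r\in[t_n,t_{n+1})$. If $a(r)=r^{-d-1}$, then
$\varepsilon(r)\le1/r$. Otherwise $b(t)=t^{-d-1}$ on $[t_n,r]$, and
$\varepsilon(r)\le Cr^{d-2}t_n^{1-d}\le Ct_n^{-2/d}$. So \eqref{e:II} holds as
well.
\end{example}

\begin{example}[Strong mixing without $\beta$-mixing]
Let $G_1,G_2,\dots$ be independent centred Gaussian fields on $\Z^d$ with
covariance $\exp(-|y|)$. Put $Z(x):=\iota(G_1(x),G_2(x),\dots)$, where $\iota$
is a Borel injection into $\R^d$ chosen so that $|Z(0)|$ has no finite moment of
positive order. By the law of large numbers, the law of $(Z(0),Z(y))$ is
singular with respect to the product of its marginals. Hence the coefficient of
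\cite{KLLY} takes its maximal value for every $y$.

On the other hand, the maximal correlation of two jointly Gaussian families is
attained on their linear spans \cite{KR}. So the strong mixing coefficient of
$Z(0)$ and $Z(y)$ is at most $\exp(-|y|)$. By Theorem~\ref{t:suff} with
$b\equiv1$ and Remark~\ref{r:lattice}, the perturbed lattice is hyperuniform.
\end{example}

\begin{example}[Moments under $\BE_0$ are not enough]
Let $t_1:=1$. Given $t_j$, choose $t_{j+1}\ge2t_j$ so large that
$\gamma_j:=(jt_{j+1}^d)^{-1/2}\le2^{-j}t_j^{-j}$. Put $m_j:=\gamma_jt_{j+1}^d$,
so that $\gamma_jm_j=1/j$. Take independent stationary lattices with spacings
$t_{j+1}$. Let $\Phi_j$ spread the mass $m_j$ uniformly over the ball of radius
$t_j$ around each point of the $j$-th lattice. Then $\Phi_j$ has intensity
$\gamma_j$.

The stationary unit lattice has variance at most $C(s^d\wedge s^{d-1})$ in
$B_s$, and $\Phi_j(B_r)\le m_j(r/t_j)^d$. With Lemma~\ref{l:det} we obtain
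\[
r^{-d}\BV[\Phi_j(B_r)]\le Cj^{-1}\min\{(r/t_j)^d,\,1,\,t_{j+1}/r\}.
\]
The sum of these minima over $j$ is bounded uniformly in $r$, and each of them
tends to $0$. Since $j^{-1}\to0$, the source $\Phi:=\sum_j\Phi_j$ is
hyperuniform.

Now move the mass of each ball to its centre. For every $p>0$,
\[
\gamma\,\BE_0\int|u|^p\,K_0^*(\md u)\le\sum_j\gamma_jt_j^p<\infty .
\]
However, $\BE K\Phi(B_1)^2\ge\lambda_d(B_1)\sum_j\gamma_jm_j=\infty$. Thus the
hypothesis of Corollary~\ref{c:low} cannot be replaced by moments of the
transport distance under $\BE_0$, even for a hyperuniform source.
\end{example}

\end{document}
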